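# A short proof that variance domination is Lipschitz dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be bounded self-adjoint operators. The variance of $A$ is at most that of $B$ in every state if and only if $A$ is a 1-Lipschitz function of $B$. We give a half-page proof of this theorem of Magajna and of Gehér and Miheisi, using only the spectral theorem and the Cauchy–Schwarz inequality. We also give a short proof of Gehér and Miheisi's description of the automorphisms of the variance order, and remove its continuity and separability hypotheses.

## 1. Results and earlier work

Let $H\neq\{0\}$ be a complex Hilbert space of any dimension, and let $\mathcal B_{sa}(H)$ be the set of bounded self-adjoint operators on $H$. A *state* is a positive trace-class operator $\rho$ of trace 1. The variances of $T\in\mathcal B_{sa}(H)$ in a state $\rho$ and at a unit vector $x$ are
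$$
\Delta_\rho(T)=\operatorname{Tr}(\rho T^2)-(\operatorname{Tr}\rho T)^2,\qquad
\Delta_x(T)=\|Tx\|^2-\langle Tx,x\rangle^2 .
$$

**Theorem 1.** *For $A,B\in\mathcal B_{sa}(H)$ the following are equivalent.*

*(i) $\Delta_x(A)\le\Delta_x(B)$ for every unit vector $x$.*

*(ii) $\Delta_\rho(A)\le\Delta_\rho(B)$ for every state $\rho$.*

*(iii) $A=f(B)$ for some 1-Lipschitz function $f\colon\sigma(B)\to\mathbb R$.*

This is the main theorem of Gehér and Miheisi [2, Theorem 2.1]. Magajna [4, Proposition 3.4 and Theorem 3.5] had obtained it earlier, in the more general setting where $B$ is normal and $A$ is arbitrary. We treat only self-adjoint operators.

**Known proofs.** The substance of the theorem is (i)⇒(iii). I know of two proofs.

- Gehér and Miheisi construct $f$ through three lemmas on approximate eigenvectors. They then decompose $H$ into cyclic subspaces and identify $A$ with $f(B)$ by two applications of the differentiation theorem for general Borel measures.
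- Magajna constructs $f$ from approximate eigenvectors, using perturbation estimates for $2\times2$ matrices. For separable $H$ he proves $AB=BA$ by diagonalising $B$ up to a small Hilbert–Schmidt error, which for self-adjoint $B$ is the Weyl–von Neumann theorem. He then identifies $A$ with $f(B)$ using separating vectors and a covering argument. Finally he reduces the general case to the separable one.

**What is new.** We prove $AB=BA$ by cutting a single vector into $n$ spectral pieces and applying Cauchy–Schwarz once. The spectrum of the normal operator $B+iA$ is then the graph of the required function, so there is no need to construct a candidate $f$ first and compare $f(B)$ with $A$ afterwards. The proof needs no auxiliary lemmas, Weyl–von Neumann theorem, differentiation of measures, cyclic or separating vectors, or reduction to separable spaces.

**Borrowed ideas.** Replacing $A$ by scalars on orthogonal near-eigenvectors of $B$ is an idea of [4], where a whole orthonormal basis with square-summable errors is needed. Our factor $n^{-1/2}$ has a counterpart in the $O(\sqrt\varepsilon)$ estimate of [2]. The test vector $(u+v)/\sqrt2$ and the proof of (iii)⇒(ii) are as in [2]. Brešar, Magajna and Špenko [1, Theorem 5.2] use the joint spectrum to obtain a Lipschitz function, under a stronger hypothesis that makes commutativity immediate.

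**Automorphisms.** Write $A\preceq B$ if (i) holds, and $A\sim B$ if $A\preceq B\preceq A$. The second result of [2] describes the automorphisms of this *variance order*. We prove it in a stronger form.

**Theorem 2.** *Let $\dim H\ge3$, and let $\Phi$ be a bijection of $\mathcal B_{sa}(H)$ such that $A\preceq B\iff\Phi(A)\preceq\Phi(B)$. Then there are $\alpha>0$ and a unitary or antiunitary operator $U$ such that $\Phi(A)\sim\alpha UAU^*$ for all $A$.*

In infinite dimensions, [2, Theorem 2.3] also assumes that $H$ is separable and that $\Phi$ is continuous in a suitable vector topology. To my knowledge, the removal of these hypotheses is new.

## 2. Proof of Theorem 1

The implication (ii)⇒(i) is the case where $\rho$ has rank one.

**(iii)⇒(ii).** Let $E_B$ be the spectral measure of $B$, and let $\mu=\operatorname{Tr}(\rho E_B(\cdot))$, a probability measure on $\sigma(B)$. Then
$$
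2\Delta_\rho(f(B))=\iint(f(s)-f(t))^2\,d\mu(s)\,d\mu(t)\le\iint(s-t)^2\,d\mu(s)\,d\mu(t)=2\Delta_\rho(B).
$$

**(i)⇒(iii).** For a unit vector $x$, expanding the square gives $\Delta_x(T)=\min_{t\in\mathbb R}\|(T-t)x\|^2$. By homogeneity, (i) therefore says that
$$
\min_{a\in\mathbb R}\|(A-a)x\|\le\min_{b\in\mathbb R}\|(B-b)x\|\qquad\text{for all }x\in H.\tag{1}
$$

*Step 1: $A$ and $B$ commute.* Fix $x\in H$ and $M>\|B\|$. Partition $[-M,M)$ into $n$ intervals $J_1,\dots,J_n$ of equal length, with midpoints $b_k$. Then $x$ is the orthogonal sum of the vectors $x_k=E_B(J_k)x$. By (1) there are real numbers $a_k$ with
$$
\|(A-a_k)x_k\|\le\|(B-b_k)x_k\|\le\frac Mn\|x_k\|.
$$
Put $y_n=\sum_k a_kx_k$. By Cauchy–Schwarz,
$$
\|Ax-y_n\|\le\frac Mn\sum_{k=1}^n\|x_k\|\le\frac{M}{\sqrt n}\|x\|.
$$
The spectral subspaces are orthogonal and $B$-invariant, so $\langle y_n,Bx\rangle=\sum_k a_k\langle x_k,Bx_k\rangle$ is real. Letting $n\to\infty$ shows that $\langle Ax,Bx\rangle=\langle BAx,x\rangle$ is real. As $x$ was arbitrary, $BA$ is self-adjoint. That is, $BA=AB$.

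*Step 2: the spectrum of $N=B+iA$ is a Lipschitz graph.* By Step 1, $N$ is normal. Let $z,w$ be distinct points of $\sigma(N)$, and let $0<\varepsilon<|z-w|/2$. The spectral subspaces of $N$ for the open $\varepsilon$-discs about $z$ and $w$ are nonzero and orthogonal. Choose unit vectors $u$ and $v$ in them, and put $x=(u+v)/\sqrt2$.

The probability measure $\langle E_N(\cdot)x,x\rangle$ gives mass $\frac12$ to each disc. The numbers $\Delta_x(A)$ and $\Delta_x(B)$ are the variances of the functions $\operatorname{Im}$ and $\operatorname{Re}$ under this measure. As $\varepsilon\to0$ they tend to $\frac14(\operatorname{Im}z-\operatorname{Im}w)^2$ and $\frac14(\operatorname{Re}z-\operatorname{Re}w)^2$. Hence (i) gives
$$
|\operatorname{Im}z-\operatorname{Im}w|\le|\operatorname{Re}z-\operatorname{Re}w|\qquad(z,w\in\sigma(N)).\tag{2}
$$
So the formula $f(\operatorname{Re}z)=\operatorname{Im}z$ defines a 1-Lipschitz function on $\operatorname{Re}\sigma(N)=\sigma(B)$, and
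$$
f(B)=(f\circ\operatorname{Re})(N)=\operatorname{Im}N=A.\qquad\blacksquare
$$

## 3. Proof of Theorem 2

The new ingredient is Lemma 4, which expresses distances between parts of a spectrum in terms of the order alone. It replaces the case analysis of three-point spectra, the induction on the size of the spectrum, and the density argument in [2]. Lemma 3 and Step 1 below follow [2]. Step 2 is an argument of Molnár–Šemrl [5] and Gehér–Šemrl [3, Theorem 4.3].

We use Theorem 1 without further mention. We also use one classical result.

**Uhlhorn's theorem** [6]. *Let $\dim H\ge3$. Every bijection of the rank-one projections on $H$ that preserves orthogonality in both directions has the form $P\mapsto UPU^*$, with $U$ unitary or antiunitary.*

All projections are self-adjoint, and $P^\perp=I-P$. If $P$ commutes with $A$, let $\sigma_P(A)$ be the spectrum of the restriction of $A$ to $\operatorname{ran}P$. For nonzero projections $P,Q$ that commute with $A$ and satisfy $PQ=0$, put
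$$
d_A(P,Q)=\operatorname{dist}\bigl(\sigma_P(A),\sigma_Q(A)\bigr).
$$

**Lemma 3.** *Let $R$ be a projection and $s>0$. Then $A$ and $sR$ have a common upper bound for $\preceq$ if and only if they commute. In that case $A+LR$ is such a bound, where $L=4\|A\|+s$.*

*Proof.* Operators with a common upper bound are functions of it, so they commute.

Conversely, suppose $AR=RA$. The spectrum of $C=A+LR$ is the union of $\sigma_{R^\perp}(A)$ and $\sigma_R(A)+L$, and points of different parts are at least $2\|A\|+s$ apart. Set $f(t)=t$ and $g(t)=0$ on the first part, and $f(t)=t-L$ and $g(t)=s$ on the second. Both functions are 1-Lipschitz, $f(C)=A$, and $g(C)=sR$. ∎

**Lemma 4.** *Let $P,Q$ be nonzero projections commuting with $A$, with $PQ=0$, and let $r>0$. Then $d_A(P,Q)\ge r$ if and only if there is $s>0$ such that every common upper bound $C$ of $A$ and $s(P+Q)$ satisfies $rP\preceq C$.*

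*Proof.* Suppose such an $s$ exists, and take $C=A+L(P+Q)$ from Lemma 3. Then $rP=h(C)$ with $h$ 1-Lipschitz. Restricting to $\operatorname{ran}P$ and to $\operatorname{ran}Q$ shows that $h=r$ on $\sigma_P(A)+L$ and $h=0$ on $\sigma_Q(A)+L$. Hence $d_A(P,Q)\ge r$.

Conversely, suppose $d_A(P,Q)\ge r$, and take $s=r$. Let $A=f(C)$ and $r(P+Q)=g(C)$, with $f,g$ 1-Lipschitz. Put $\delta(t)=\operatorname{dist}(t,\sigma_Q(A))$. The function $h=\min(\delta\circ f,g)$ is 1-Lipschitz, and
$$
h(C)=\tfrac12\bigl(X+Y-|X-Y|\bigr),\qquad\text{where } X=\delta(A),\quad Y=r(P+Q).
$$
Both $X$ and $Y$ commute with $P$ and $Q$. We have $X\ge r=Y$ on $\operatorname{ran}P$, $X=0\le Y$ on $\operatorname{ran}Q$, and $X\ge0=Y$ on $\ker(P+Q)$. Thus $h(C)=rP$, so $rP\preceq C$. ∎

Now let $\Phi$ be as in Theorem 2.

**Step 1: multiples of projections.** The least elements for $\preceq$ are the scalar operators, so $\Phi$ permutes them.

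The operators below $A$ are pairwise comparable if and only if $\sigma(A)$ has at most two points. Indeed, in that case $A\sim tP$ for a projection $P$ and some $t\ge0$, and each operator below $A$ is equivalent to $sP$ with $0\le s\le t$. If instead $\sigma(A)$ contains points $a<b<c$, then $\min(A,b)$ and $\max(A,b)$ lie below $A$, and neither is a continuous function of the other.

So $\Phi$ permutes the equivalence classes of the operators $tP$ with $t>0$ and $P\ne0,I$. Among these operators, $sQ\preceq tP$ holds exactly when $Q\in\{P,P^\perp\}$ and $s\le t$. Their classes thus form mutually incomparable chains, one for each pair $\{P,P^\perp\}$, and $\Phi$ permutes the chains. Hence
$$
\Phi(tP)\sim\xi_P(t)P'\qquad(t>0,\ P\neq0,I),
$$
where each $\xi_P$ is an increasing bijection of $(0,\infty)$, and $P\mapsto P'$ is a bijection of the projections that preserves complements and fixes $0$ and $I$. Within each pair we are free to interchange $P'$ and $(P')^\perp$. By Lemma 3,
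$$
AP=PA\iff\Phi(A)P'=P'\Phi(A).\tag{3}
$$
In particular, $P\mapsto P'$ preserves commutativity in both directions.

**Step 2: reduction to $P'=P$.** Let $P,Q$ be commuting projections. Consider the projections that commute with every projection commuting with both $P$ and $Q$. These are exactly the sums of some of
$$
PQ,\quad PQ^\perp,\quad P^\perp Q,\quad P^\perp Q^\perp,
$$
because an operator commuting with all subprojections of a projection is scalar on its range. Given $P$, some choice of $Q$ yields 16 distinct sums if and only if both $P$ and $P^\perp$ have rank at least two. This property of $P$ is therefore preserved in both directions.

So we may arrange that $P\mapsto P'$ permutes the rank-one projections. Two distinct rank-one projections commute exactly when they are orthogonal. Uhlhorn's theorem now gives $U$ with $P'=UPU^*$ for all $P$ of rank one. Replacing $\Phi$ by the order automorphism $U^*\Phi(\cdot)U$, we may assume $U=I$.

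For any $P$, the projections $P$ and $P'$ now commute with the same rank-one projections. This means that $\operatorname{ran}P\cup\ker P=\operatorname{ran}P'\cup\ker P'$. A subspace contained in a union of two subspaces lies in one of them, so $P'\in\{P,P^\perp\}$. We may thus take $P'=P$ for all $P$. By (3), $A$ and $\Phi(A)$ commute with the same projections.

**Step 3: $\Phi$ scales spectral distances.** For every projection $R$, the map $\Phi$ now permutes the classes of the operators $sR$, $s>0$. Lemma 4 therefore shows that $d_A(P,Q)\ge r$ if and only if $d_{\Phi(A)}(P,Q)\ge\xi_P(r)$. With $\xi_P(0)=0$, this says
$$
d_{\Phi(A)}(P,Q)=\xi_P\bigl(d_A(P,Q)\bigr).\tag{4}
$$

Distance is symmetric, so (4) with $A=tP$ gives $\xi_P=\xi_Q$ whenever $P,Q\ne0$ and $PQ=0$. Every projection other than $I$ is orthogonal to one of rank one. Since $\dim H\geq3$, any two of rank one are orthogonal to a third. Hence all the $\xi_P$ equal a single function $\xi$.

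Write $I=P_1+P_2+P_3$ with nonzero, mutually orthogonal projections, and let $A=sP_2+(s+t)P_3$ with $s,t>0$. The operator $\Phi(A)$ commutes with every subprojection of each $P_j$, so it is a real scalar on each $\operatorname{ran}P_j$. By (4), the distances between these three scalars are $\xi(s)$, $\xi(t)$ and $\xi(s+t)$. The last is the largest, so
$$
\xi(s+t)=\xi(s)+\xi(t).
$$
As $\xi$ is increasing, $\xi(t)=\alpha t$ for some $\alpha>0$. Replacing $\Phi$ by $\alpha^{-1}\Phi$, we may assume that $d_{\Phi(A)}=d_A$ for every $A$.

**Step 4: conclusion.** Let $A$ be arbitrary. Since $\Phi(A)$ commutes with the spectral projections of $A$, the operator $N=A+i\Phi(A)$ is normal. Given distinct $z,w\in\sigma(N)$, let $P,Q$ be the spectral projections of $N$ for disjoint open $\varepsilon$-discs about them. Letting $\varepsilon\to0$ in $d_{\Phi(A)}(P,Q)=d_A(P,Q)$ gives
$$
|\operatorname{Im}z-\operatorname{Im}w|=|\operatorname{Re}z-\operatorname{Re}w|.
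$$
By the argument following (2), each of $A$ and $\Phi(A)$ is a 1-Lipschitz function of the other. So $\Phi(A)\sim A$. Undoing the two normalisations gives $\Phi(A)\sim\alpha UAU^*$. ∎
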